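# Survival and Evaporation of a Dual-Species Quantum Droplet under a Differential Acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a self-bound droplet of two bosonic species is destroyed when its components are accelerated differently. We use the coupled Gross–Pitaevskii equations with the Lee–Huang–Yang term, for arbitrary masses and small $\eta=|\delta g|/(3\sqrt{g_{11}g_{22}})$. We prove that, in units where the binding energy is fixed, the acceleration needed to destroy a droplet within a given time grows at least as $\eta^{-1/7}$. We also prove that the surface layer sustains a steady outflow up to the sonic flux and no further. Matched asymptotics then gives a parameter-free evaporation law, in which the two species leave from opposite poles. A large droplet shrinks until the work of the differential force across one diameter equals its binding energy. This final size measures the binding energy, whereas the break-up acceleration does not. The law gives the order of magnitude of the break-up gradient observed in $^{41}$K–$^{87}$Rb.

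## I. Introduction

Quantum fluctuations can stop the collapse of an attractive Bose–Bose mixture and turn it into a dilute liquid [1]. Droplets of this liquid have been produced with two spin states of $^{39}$K [2,3], with $^{41}$K–$^{87}$Rb [4,5] and with $^{23}$Na–$^{87}$Rb [6]. Later work has addressed their self-evaporation [7] and capillary instability [8]. It is also known that an excess component is expelled when its chemical potential becomes positive, and that it can coexist with the liquid as a gas [1,9–11].

The two species of a heteronuclear droplet generally feel different forces. Burchianti *et al.* [5] found that $^{41}$K–$^{87}$Rb droplets tolerate this, but break up in magnetic gradients above about 5 G/cm. They proposed to extract the binding energy from the critical differential acceleration. Guo *et al.* [6] found numerically that a weak gradient raises the critical atom number. To our knowledge, no law for the threshold or for the lifetime has been derived.

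Here we derive both. The onset of atom loss is set by the binding energy, much as Zener breakdown is set by a band gap [12]. The rate of loss is limited by the much larger energy cost of a local imbalance between the species. A droplet therefore survives far above the onset.

Sonic flow at the throat of a one-component condensate is well known [13,14]. Here the throat is the free surface of a two-component liquid, and its capacity has to be established. Propositions 1 and 2 are proved in full. The evaporation law of Section IV B is a leading-order matched-asymptotic derivation, and we do not claim a convergence theorem for it. We report no experiment or simulation.

## II. Model

We take the energy density used in [5,15],

$$
\mathcal E=\tfrac12\left(\sqrt{g_{11}}\,n_1-\sqrt{g_{22}}\,n_2\right)^2+\delta g\,n_1n_2+\frac{8}{15\pi^2\hbar^3}\left(m_1^{3/5}g_{11}n_1+m_2^{3/5}g_{22}n_2\right)^{5/2},
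\tag{1}
$$

with $\delta g=g_{12}+\sqrt{g_{11}g_{22}}<0$. Let $n_i^0$ be the densities at which both the first term and the pressure vanish, and let $n^0=n_1^0+n_2^0$. The binding energy per unit volume is $e_0=|\delta g|n_1^0n_2^0/3$.

External fields give a free atom of species $i$ the acceleration $\alpha_i$ along $z$. As in [6], we pass to the frame that accelerates with the centre of mass of the balanced liquid. This transformation is exact. It leaves the opposite force densities $\pm\mathcal M\Delta\alpha$ on the two species, where

$$
\Delta\alpha=\alpha_1-\alpha_2>0,\qquad
\mathcal M=\frac{m_1n_1^0\,m_2n_2^0}{m_1n_1^0+m_2n_2^0}.
$$

Following [1], we measure lengths in units of $\xi$, with $\xi^2=(\hbar^2/2e_0)\sum_i n_i^0/m_i$. Our unit of time is $t_0=\hbar n^0/e_0$. We write the order parameters as $\sqrt{n_i^0}\,u_i$ and set $\rho_i=|u_i|^2$ and $s=\rho_1-\rho_2$. The dynamics is $i\gamma_i\partial_tu_i=\delta E/\delta\bar u_i$, with

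$$
E=E_0-f\int z\,s,
\tag{2}
$$

$$
E_0=\int\Big[\sum_ik_i|\nabla u_i|^2+\frac{s^2}{2\eta}-3\rho_1\rho_2+2(\theta_1\rho_1+\theta_2\rho_2)^{5/2}\Big].
\tag{3}
$$

The two control parameters are

$$
\eta=\frac{|\delta g|}{3\sqrt{g_{11}g_{22}}},\qquad f=\frac{\mathcal M\Delta\alpha\,\xi}{e_0}.
\tag{4}
$$

The weights are $\gamma_i\propto n_i^0$, $k_i\propto n_i^0/m_i$ and $\theta_i\propto m_i^{3/5}g_{ii}n_i^0$. Each pair sums to one, and none depends on $\delta g$. We also define $w_i=\sqrt{k_i}/\gamma_i$.

For $u_1=u_2=\phi$ the force drops out and the energy reduces to Petrov's functional,

$$
E_{\rm P}[\phi]=\int\left(|\nabla\phi|^2-3\phi^4+2\phi^5\right),\qquad
\int\phi^2=\mathcal N=\frac{N_1+N_2}{n^0\xi^3}.
$$

Its droplets decay exponentially and solve

$$
-\nabla^2\phi-6\phi^3+5\phi^4=-\kappa^2\phi .
\tag{5}
$$

According to [1], they are locally stable for $\mathcal N>\mathcal N_c\simeq18.65$, and $\kappa$ increases towards 1 along this branch. The infimum $I(\mathcal N)$ of $E_{\rm P}$ is negative for $\mathcal N\gtrsim22.55$.

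## III. Screening the Differential Force

At fixed $\mathcal N$, the size and binding energy of the droplet (5) do not depend on $\eta$. A break-up criterion built from them alone would give a critical $f$ independent of $\eta$. We now show that no such criterion holds for a finite observation time. We consider solutions of finite energy and finite variance, which conserve $E$ and both atom numbers.

**Proposition 1.** *Let $I(\mathcal N)<0$, and start from $u_1=u_2=\phi$, a minimizer of $E_{\rm P}$ centred at the origin. For every $\varepsilon>0$ there is a $c>0$, independent of $\eta$, $f$ and $t$, with the following property. If*

$$
\eta\le c\qquad\text{and}\qquad \eta f^7(1+t)^{10}\le c,
\tag{6}
$$

*then $\sum_i\int|\rho_i(t)-\tilde\phi^2|\le\varepsilon$ for some minimizer $\tilde\phi$ of $E_{\rm P}$.*

*Proof.* Put $\rho=\min(\rho_1,\rho_2)$. Then $\rho_1\rho_2=\rho^2+\rho|s|$ and $3\rho|s|\le s^2/4\eta+9\eta\rho^2$. The last three terms of (3) are therefore at least

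$$
\frac{s^2}{4\eta}-3(1+3\eta)\rho^2+2\rho^{5/2}\ \ge\ \frac{s^2}{4\eta}-(1+3\eta)^3\rho .
$$

For $\eta\le1/3$, and as long as $E_0\le0$, this gives

$$
\sum_ik_i\|\nabla u_i\|_2^2+\frac{\|s\|_2^2}{4\eta}\le8\mathcal N .
\tag{7}
$$

Let $Q^2=\int r^2(\rho_1+\rho_2)$. The currents are $(2k_i/\gamma_i)\,{\rm Im}(\bar u_i\nabla u_i)$. The continuity equations, the Cauchy–Schwarz inequality and (7) yield

$$
Q(t)\le Q(0)+vt,\qquad v=2\sqrt{8\mathcal N}\,\max_iw_i .
$$

Splitting the dipole moment at radius $L$ gives

$$
\Big|\int zs\Big|\le\Big(\frac{4\pi L^5}{15}\Big)^{1/2}\|s\|_2+\frac{Q^2}{L}.
$$

We choose $L^{7/2}=Q^2/\sqrt{8\eta\mathcal N}$ and use (7). Since $E=I$ is conserved,

$$
E_0(t)\le I+3f\,(8\eta\mathcal N)^{1/7}\,[Q(0)+vt]^{10/7}.
\tag{8}
$$

For small $c$ the right side is negative on the whole time interval allowed by (6). By continuity, $E_0$ stays negative and (7) and (8) hold on that interval.

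Now take any sequence of $(\eta,f,t)$ satisfying (6) with $c\to0$, and set $\chi=(k_1\rho_1+k_2\rho_2)^{1/2}$. Then

$$
\int\chi^2=\mathcal N,\qquad |\nabla\chi|^2\le\sum_ik_i|\nabla u_i|^2,\qquad|\rho_i-\chi^2|\le|s| .
$$

By (7) and the Sobolev inequality, the $\rho_i$ are bounded in $L^1\cap L^3$ and $s\to0$ in $L^2$. Hence $s\to0$ in $L^{5/2}$ as well, and

$$
E_{\rm P}[\chi]\le E_0+o(1)\le I+o(1).
$$

Thus $\chi$ is a minimizing sequence.

Because $I<0$, a dilation shows that $I(\tau\mathcal N)<\tau I(\mathcal N)$ for $\tau>1$, and likewise at any smaller norm with negative energy. This gives strict subadditivity. By concentration-compactness [16], a subsequence of $\chi$ converges in $H^1$, after translations, to a minimizer $\tilde\phi$. Therefore $\rho_i\to\tilde\phi^2$ in $L^2$. These nonnegative functions have equal integrals, so they also converge in $L^1$. No sequence can therefore violate the claim. ∎

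The force needed to destroy the droplet within a time $T$ is thus at least of order $\eta^{-1/7}(1+T)^{-10/7}$. The reason is that a local imbalance $s\simeq\eta fz$ is enough to cancel the force inside the liquid.

## IV. The Emitting Regime

Screening fails where the density itself falls to $O(\eta)$. In this layer the two species unlock, and one of them can escape.

### A. Emission from a Planar Surface

Let $x$ be the outward normal coordinate. Let the local chemical potentials be $\mu$ for species 1 and $-\kappa^2-\mu$ for species 2. Up to time-dependent phases, a steady outflow of species 1 has the form

$$
u_1=\sqrt\eta\,A(x)e^{iS(x)},\qquad u_2=\sqrt\eta\,B(x),\qquad A^2S'=q .
$$

With $\lambda=k_1q^2>0$, the flux is $J=2\eta w_1\sqrt\lambda$. The last two terms of (3) are of relative order $\eta$ in the layer, so its equations are

$$
k_1A''=\left[F(A^2)-B^2\right]A,\qquad
k_2B''=\left(B^2-A^2+\mu+\kappa^2\right)B,
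\tag{9}
$$

where $F(p)=p+\lambda/p^2-\mu$.

A uniform gas of species 1 has $F(A^2)=0$. Roots $A_-\le A_+$ exist exactly when $\mu>0$ and $\lambda\le\lambda_*=4\mu^3/27$. The squared Mach number is $2\lambda/A^6=1-F'(A^2)$. Hence $A_+$ is subsonic and $A_-$ is supersonic. They merge into the sonic state $A^2=2\mu/3$ at $\lambda=\lambda_*$.

We call a positive solution of (9) a *front* if $A\to\infty$ as $x\to-\infty$, while $A$ stays bounded and $B\to0$ as $x\to+\infty$.

**Proposition 2.** *Let $\kappa>0$.*

*(a) There is no front unless $\mu>0$ and $\lambda\le\lambda_*$.*

*(b) If a front approaches a uniform or periodic flow at $+\infty$, that flow is $A=A_+$. In particular, it is not supersonic.*

*(c) For every $\mu>0$ and $0<\lambda\le\lambda_*$, including $\lambda_*$, there is a monotone front with $A\to A_+$ at $+\infty$ and $A,B=e^{-\kappa x}+O(1)$ at $-\infty$.*

*Proof.* (a) Otherwise $AF(A^2)$ has a positive lower bound on $A>0$. Since $B^2A\to0$, so does $A''$ for large $x$. Then $A$ is unbounded.

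(b) Let $\Phi'=F$ with $\Phi(A_+^2)=0$. Equations (9) give

$$
Y\equiv k_1A'^2-\Phi(A^2)+B^2(A^2-A_+^2),\qquad Y'=(B^2)'\,(A^2-A_+^2).
\tag{10}
$$

Any uniform or periodic gas flow other than $A_+$ has its maximum in $[A_-,A_+)$, because $F\le0$ at a maximum. On that interval $\Phi(A^2)>0$. A front approaching such a flow would have $Y(+\infty)<0$.

It would also have a last point $x_0$ where $A=A_+$, and there $Y(x_0)\ge0$. For $x>x_0$ we have $A^2<A_+^2<\mu$, so $B''>0$. Since $B\to0$, it follows that $B'<0$. Then $Y'>0$ on $(x_0,\infty)$, which is a contradiction.

(c) The system is cooperative: each right side in (9) decreases when the other amplitude increases. We construct an ordered pair of sub- and supersolutions. Set $\zeta=e^{-\kappa x}$ and $2d=\mu+k_1\kappa^2$.

The pair $\overline A=(\zeta^2+2d)^{1/2}$, $\overline B=\zeta$ is a supersolution. It solves the second equation exactly. For the first, we have $\overline A''/\overline A=\kappa^2(2p-p^2)\le\kappa^2$ with $p=\zeta^2/\overline A^2$, while $F(\overline A^2)-\overline B^2\ge k_1\kappa^2$.

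For the subsolution, take a large constant $C$ and put

$$
b=\zeta-C,\qquad g(b)=\tfrac12\big(b+\sqrt{b^2+4d}\big),\qquad
\underline A=\max(g,A_+),\qquad\underline B=\max(b,0).
$$

The kinks are convex, so it suffices to check the smooth pieces. The pieces $\underline A=A_+$ and $\underline B=0$ satisfy their inequalities directly. On the others we use $b=g-d/g$, which gives

$$
g^2-b^2=2d-\frac{d^2}{g^2},\qquad g'=\frac{g^2}{g^2+d},\qquad bg'\ge g-\sqrt d,\qquad g''>0 .
$$

Where $g>A_+$, we have $g^2-\underline B^2\le2d$. The first right side in (9) is then at most $k_1\kappa^2g+\lambda/A_+^3$. The left side is

$$
k_1\underline A''\ge k_1\kappa^2g'\,(b+C)\ge k_1\kappa^2\Big(g-\sqrt d+\frac{CA_+^2}{A_+^2+d}\Big),
$$

which is larger when $C$ is large.

Where $b>0$, we have $g>\max(b,\sqrt d)$. The second right side is then at most $k_2\kappa^2b+d^2b/g^2\le k_2\kappa^2b+d^{3/2}$. The left side is $k_2\kappa^2(b+C)$, which is again larger for large $C$. Finally, $\underline A\le\overline A$ and $\underline B\le\overline B$.

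Monotone iteration [17] gives a minimal solution between the two pairs on $[-L,L]$, with the subsolution as boundary data. These solutions increase with $L$. They converge to the minimal solution on the line lying above the subsolution. The subsolution is nonincreasing, so every right translate of this solution also lies above it. By minimality, $A$ and $B$ are nonincreasing.

The two bounds give the behaviour at $-\infty$, and $B\to0$ at $+\infty$. The limit of $A$ is an equilibrium not smaller than $A_+$, so it equals $A_+$. Also $B>0$, since it is a nonzero, nonnegative solution of a linear equation. ∎

The largest steady flux is therefore exactly the sonic one:

$$
J_*(\mu)=\frac{4}{3\sqrt3}\,\eta\,w_1\,\mu^{3/2}.
\tag{11}
$$

In physical units this is $(2\mu/3)^{3/2}/(g_{11}\sqrt{m_1})$ atoms per unit area and time. It does not depend on $\kappa$ or on the other species. Exchanging the labels gives the result for species 2.

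### B. Evaporation Law: Free Space

Consider a droplet on the stable branch, with $\mathcal N$ bounded away from $\mathcal N_c$. Define its emitting radius $R$ by

$$
\phi^2(R)=\eta .
\tag{12}
$$

At fixed $\mathcal N$, $R\simeq\ln(1/\eta)/2\kappa$. For a large droplet, meaning $\mathcal N^{1/3}\gg\ln(1/\eta)$, $R\simeq(3\mathcal N/4\pi)^{1/3}$. We take $\eta\to0$ with $\eta R\to0$ and $fR$ fixed. In this limit $R\to\infty$ for every atom number, so the surface layer is locally planar. We look for a quasi-steady state with chemical potentials $\mu_1$ and $\mu_2$.

**Interior.** Where $\rho_i\gg\eta$, the imbalance and the currents are $O(\eta)$. The densities are then locked, and the flow energy is negligible. When the two stationary equations are added, the terms $\pm(s/\eta-fz)$ cancel and Eq. (5) remains. The profile is thus the force-free one, and

$$
\mu_1+\mu_2=-\kappa^2(\mathcal N).
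\tag{13}
$$

Its tail matches the growth $e^{-\kappa x}$ in Proposition 2(c).

The neglected effects vanish in the limit:

- Recoil and residual imbalance give a net force $O(\eta R^2)$. In the rest frame of the droplet this tilts the potentials by $O(\eta R^3/\mathcal N)$.
- The anisotropic stress is $O(\eta)$. Against a Laplace pressure of order $1/R$, it produces a relative deformation $O(\eta R)$.
- The evaporation time, of order $\mathcal N/\eta R^2$, is long compared with the period of shape oscillations, of order $\mathcal N^{1/2}$.

**Surface.** The local chemical potentials are $\mu_1+fz$ and $\mu_2-fz$. By Proposition 2(a), species 1 leaves only from an upper cap of height $h_1=R+\mu_1/f$. Species 2 leaves only from a lower cap of height $h_2=R+\mu_2/f$. Equation (13) gives

$$
h_1+h_2=2R-\kappa^2/f .
\tag{14}
$$

The two jets do not meet, since a slab of thickness $\kappa^2/f$ between them is classically forbidden to both.

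At distances $1\ll x\ll R$, the gas obeys one-dimensional hydrodynamics. It joins the vacuum through a rarefaction wave whose inner edge moves at the flow speed minus the sound speed. If the outflow were subsonic, this edge would run back to the surface, so a steady discharge must be at least sonic. Proposition 2(b) excludes a supersonic one. The flux is therefore $J_*$.

**Exterior.** We must check that the sonic front continues into a steady jet. At polar angle $\vartheta$, spreading and the force replace $\lambda$ by $\lambda_*(1+\nu)(1+x/R)^{-4}$ and $\mu$ by $\mu+fx\cos\vartheta$. Here $\nu$ is a small correction to be determined. Writing $A^2=\frac23\mu(1+\delta)$ and expanding (9) with $B=0$, we obtain

$$
\frac{k_1}{2}\delta''=\mu\delta^2-\beta x+\frac{\mu\nu}{3},\qquad
\beta=\frac{4\mu}{3R}+f\cos\vartheta .
\tag{15}
$$

Tangential flow enters only at order $(x/R)^2$. We assume $h_i\le R$, which ensures $\beta>0$ on the caps. The substitution

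$$
\ell=\Big(\frac{3k_1^2}{2\mu\beta}\Big)^{1/5},\qquad x=\frac{\mu\nu}{3\beta}+\ell\sigma,\qquad\delta=\frac{3k_1}{\mu\ell^2}\,y(\sigma)
$$

turns (15) into the first Painlevé equation, $y''=6y^2-\sigma$, as is usual for a slow passage through a fold [18].

This equation has a real solution with $y\sim-\sqrt{\sigma/6}$ and no oscillations at $+\infty$, called the tritronquée solution. It is regular down to a double pole at $\sigma_0\simeq-2.384$ [19]. At large $\sigma$ it has $\delta<0$, which is the supersonic branch. Placing the pole at $x=0$ gives $\delta\simeq3k_1/\mu x^2$, which is exactly the tail of the sonic front.

The matching thus fixes $\nu=3\beta\ell|\sigma_0|/\mu=O(R^{-4/5})$, which vanishes in the limit. The expansion fails within a distance $f^{-1/3}$ of the rim of each cap, but this strip carries a vanishing fraction of the current.

**Balance.** A spherical zone has area $2\pi R\,dz$. Integrating (11) over each cap gives the loss rates

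$$
\Gamma_i=\frac{16\pi}{15\sqrt3}\,\eta\,w_iRf^{3/2}h_i^{5/2}.
\tag{16}
$$

A change $d\mu_1=-d\mu_2$ changes the total imbalance by only $\frac{4\pi}{3}\eta R^3d\mu_1$. Hence $\frac{4\pi}{3}\eta R^3\dot\mu_1=\Gamma_2-\Gamma_1$. The right side decreases with $\mu_1$, so the rates equalize in a time $O(R)$, far shorter than the evaporation time. Then $h_i\propto w_i^{-2/5}$, and (14) gives our main result:

$$
\boxed{\ \frac{d\mathcal N}{dt}=-\frac{16\pi}{15\sqrt3}\,\frac{\eta\,wR}{f}\,\left(2fR-\kappa^2\right)^{5/2}\ }
\tag{17}
$$

with $w=\big(w_1^{-2/5}+w_2^{-2/5}\big)^{-5/2}$, for $2fR>\kappa^2$.

Below this onset both poles can have negative local chemical potential, and atoms escape only by tunnelling. The condition $h_i\le R$ always holds if the two mass densities are equal. For $^{41}$K–$^{87}$Rb it holds up to twelve times the onset force.

### C. Stability Diagram and Final Size

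The onset is at $f_{\rm on}=\kappa^2/2R$, so

$$
f_{\rm on}\simeq\frac{\kappa^3(\mathcal N)}{\ln(1/\eta)}\quad\text{(fixed }\mathcal N),\qquad
f_{\rm on}\simeq\Big(\frac{\pi}{6\mathcal N}\Big)^{1/3}\quad\text{(large droplets)}.
\tag{18}
$$

The first expression increases with $\mathcal N$ and the second decreases. At a given force, droplets therefore avoid emission only within a window of atom numbers, which closes at $f\simeq1/\ln(1/\eta)$. The rise of its lower edge agrees qualitatively with the simulation in [6].

Above the upper edge, a large droplet has $\kappa=1$ and $\mathcal N=4\pi R^3/3$. With $X=2fR$, Eq. (17) becomes $\dot X=-\frac{16}{15\sqrt3}\eta wf\,(X-1)^{5/2}/X$. Its solution is

$$
G(X(t))=G(X(0))+\frac{8}{15\sqrt3}\,\eta wft,\qquad G(X)=\frac{3X-2}{3(X-1)^{3/2}} .
\tag{19}
$$

In physical units, with $\mathcal M_*=[(m_1n_1^0)^{1/5}+(m_2n_2^0)^{1/5}]^5$,

$$
\frac{dR}{dt}=-\frac{4}{15\sqrt{6\mathcal M_*}}\;
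\frac{(2R\mathcal M\Delta\alpha-e_0)^{5/2}}{g_{11}(n_1^0)^2\,R\mathcal M\Delta\alpha}.
\tag{20}
$$

Provided the droplet remains large, its radius approaches

$$
R_\infty=\frac{e_0}{2\mathcal M\Delta\alpha}
\tag{21}
$$

as $t^{-2/3}$, until tunnelling takes over. At this radius the binding energy equals $2R_\infty M_r\Delta\alpha$, where $M_r$ is the reduced mass of the two clouds.

Well above the onset, $e_0$ can be dropped from (20). The acceleration that removes half of the atoms in a time $T$ is then

$$
\Delta\alpha_{1/2}\simeq\frac{0.54}{\mathcal M}\left[\frac{\mathcal M_*\,g_{11}^2(n_1^0)^4}{R(0)\,T^2}\right]^{1/3}.
\tag{22}
$$

At given density and radius, it depends on the intraspecies repulsion and the observation time. The binding energy does not appear.

### D. Comparison with $^{41}$K–$^{87}$Rb Droplets

We use the free-space parameters of [5]: $a_{11}=65a_0$, $a_{22}=100.4a_0$, $a_{12}=-85a_0$ and $N_1+N_2=3.3\times10^4$. They give

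$$
\eta=0.042,\quad \xi=0.99\ \mu{\rm m},\quad t_0=1.75\ {\rm ms},\quad w=0.243,\quad\mathcal N=36.4 .
$$

With magnetic moments $0.83\mu_B$ and $0.52\mu_B$, a gradient of 1 G/cm corresponds to $\Delta\alpha=0.80$ m/s², or $f=0.29$. In the large-droplet form the radius is $2.06\,\xi$, and the onset lies at 0.83 G/cm. Equation (19) gives the following times to reach $\mathcal N_c$.

| Gradient (G/cm) | 1 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|
| Time (ms) | not reached | 350 | 100 | 31 | 8 |

For the observation time of 28 ms in [5], this places break-up near 5 G/cm, the reported value and six times the onset.

The closeness of this agreement is partly accidental, because these droplets are not large. Their emitting radius lies outside the nominal one, and their $\kappa$ is below 1. Both effects increase the loss. At a fixed loss rate the gradient scales roughly as $R^{-7/3}$, so moving the emitting surface outwards by $\xi$ to $2\xi$ lowers it by a factor of 2.5 to 5. The comparison supports the order of magnitude only.

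## V. Discussion

The robustness observed in [5] is a general property of Eq. (1) near the collapse threshold, for any pair of masses. A small imbalance screens the differential force in the liquid, and atoms can leave only through a dilute layer whose capacity is the sonic flux.

Two accelerations must therefore be distinguished. At fixed $\mathcal N$ and $\eta\to0$, the onset of loss (18) tends to zero in droplet units. The acceleration needed for break-up within a fixed time diverges, by Proposition 1. Reading the second as the first overestimates the binding energy by a factor that grows without bound.

The binding can still be measured with a differential force. By (17), a plot of $(\Delta\alpha\,|\dot N|)^{2/5}$ against $\Delta\alpha$ at fixed atom number is a straight line, whose intercept gives $\kappa^2/2R$. For large droplets, the final radius (21) gives $e_0$ directly. It also selects an atom number proportional to $\Delta\alpha^{-3}$, independent of the initial one.

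We have left out temperature, three-body loss and confinement, as well as droplets with $\eta R\gtrsim1$, which deform appreciably. We do not expect the exponents in Proposition 1 to be optimal. A proof that the full dynamics converges to (17), and a quantitative test with larger droplets, remain open.
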